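\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of Scattering for NLS with a Potential]{A Short Proof of Scattering for a Nonlinear Schr\"odinger Equation with a Repulsive Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hong's theorem that solutions of
$$i\partial_tu+\Delta u-Vu+|u|^2u=0\quad\text{in }\R\times\R^3$$
below the ground state scatter when $V$ is repulsive. Neither the data nor the potential need be radial, and two of the original hypotheses on $V$ are removed. A single virial inequality with a time-dependent weight shows that the solution is almost outgoing at some time, and a small data argument applies from that time on. We use no concentration-compactness, no interaction Morawetz estimate and no dispersive estimate for $-\Delta+V$.
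\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}
This note concerns the long time behavior of solutions to
\begin{equation}\tag{$\textup{NLS}_V$}
i\partial_tu-\cH u+|u|^2u=0,\quad u(0)=u_0\in H^1(\R^3),
\end{equation}
where $\cH=-\Delta+V$. Our standing assumption is
\begin{equation}\label{V}
V\in L^{3/2},\qquad V\geq0,\qquad x\cdot\nabla V\leq0\ \text{ as a distribution}.
\end{equation}
The operator $\cH$ is defined by its quadratic form on $H^1$. The H\"older and Sobolev inequalities give
$$\|\nabla f\|_{L^2}^2\leq\|\cH^{1/2}f\|_{L^2}^2=\int|\nabla f|^2+V|f|^2\,dx\lesssim\|\nabla f\|_{L^2}^2.$$
Hence $1+\cH:H^1\to H^{-1}$ is an isomorphism, and $e^{-it\cH}$ is uniformly bounded on $H^1$ and on $H^{-1}$.

A \textit{solution} is a function in $C_tH^1_x$ satisfying the Duhamel formula. Its mass and energy are
$$M[u]=\|u\|_{L^2}^2,\qquad E[u]=\tfrac12\|\cH^{1/2}u\|_{L^2}^2-\tfrac14\|u\|_{L^4}^4,$$
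and $E_0$ denotes the energy with $V=0$. Let $Q$ be the ground state of $\Delta Q-Q+Q^3=0$, and put $\alpha=\|Q\|_{L^2}\|\nabla Q\|_{L^2}$.

\subsection{Criteria for scattering}
We prove the following theorem.

\begin{theorem}[Scattering]\label{main}
Assume \eqref{V}, and let $u_0\in H^1$ satisfy
\begin{equation}\label{below}
M[u_0]E[u_0]<M[Q]E_0[Q],\qquad\|u_0\|_{L^2}\|\cH^{1/2}u_0\|_{L^2}<\alpha.
\end{equation}
Then the solution of $(\textup{NLS}_V)$ is global and lies in $L_t^\infty H_x^1\cap L^2_tL^6_x$. Moreover, there are $\psi^\pm\in H^1$ such that
$$\lim_{t\to\pm\infty}\|u(t)-e^{-it\cH}\psi^\pm\|_{H^1}=0.$$
\end{theorem}

\begin{remark}
This contains the scattering theorem of Hong \cite[Theorem 1.7]{H}, which assumes in addition that $V$ lies in the Kato class $\mathcal K_0$ and that $x\cdot\nabla V\in L^{3/2}$. The norm $S(\dot H^{1/2})$ used there is finite, because $u\in L^4_tL^6_x\cap L^\infty_tL^3_x$. The case $V=0$ is included and is proved along with the rest. We do not revisit the results of \cite{H} on potentials with a negative part.
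\end{remark}

For $V=0$, the theorem is due to Holmer-Roudenko \cite{HR} for radial data and to Duyckaerts-Holmer-Roudenko \cite{DHR} in general. Both papers use concentration-compactness. So does \cite{H}, which also relies on \cite{DHR} for profiles that escape from the potential.

Dodson-Murphy \cite{DM1,DM2} found proofs for $V=0$ without compactness. Their method was adapted by Hamano-Ikeda \cite{HI} to radial data and radial potentials, and by Dinh \cite{D} to general data and radial potentials with $\partial_rV\in L^{3/2}\cap L^\infty$. For nonradial data, this method uses an interaction Morawetz estimate, averaged over centers and scales, with a Galilean transformation on each ball. Since the weight is not centered at the origin, repulsiveness does not give the potential term a sign.

We use instead a one-particle weight, centered at the origin and expanding linearly in time. To see the idea, put
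$$Z_t=2\nabla-i\frac xt,$$
and suppose that $xu_0\in L^2$. The virial identity then formally reads
$$\frac{d^2}{dt^2}\int\frac{|x|^2}{2t}|u|^2dx=\frac1t\Big(\|Z_tu\|_{L^2}^2-3\|u\|_{L^4}^4-2\int(x\cdot\nabla V)|u|^2dx\Big).$$
Because $|Z_tu|\geq2|\nabla|u||$, the sharp Gagliardo-Nirenberg inequality bounds the right side below by $\frac ct\|Z_tu\|_{L^2}^2$. The first derivative of $\int\frac{|x|^2}{2t}|u|^2dx$ is bounded for $t\geq1$, while $\int_1^\infty\frac{dt}t=\infty$. So $\|Z_tu\|_{L^2}$ must be small at some time, and at that time the solution is almost outgoing. For general $u_0\in H^1$, we let the weight grow only linearly for $|x|\gtrsim Kt$, a region that carries little mass. The proof thus has three steps.\\
\textbf{Step 1.} At some time $\tau$, $u(\tau)$ is close in $L^2$ to a function $f$ with $Z_\tau f$ small.\\
\textbf{Step 2.} By the same virial inequality, the linear evolution of $f$ stays small in $L^6$.\\
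\textbf{Step 3.} A small data argument on $[\tau,\infty)$ gives scattering.

Apart from textbook functional analysis, we quote two results. The first is the sharp Gagliardo-Nirenberg inequality of Weinstein \cite{W}, with the Pohozaev identities for $Q$:
\begin{equation}\label{GN}
\|f\|_{L^4}^4\leq\frac4{3\alpha}\|f\|_{L^2}\|\nabla f\|_{L^2}^3,\qquad M[Q]E_0[Q]=\frac{\alpha^2}6.
\end{equation}
The second is the endpoint estimate of Keel-Tao \cite{KT} for the \emph{free} equation:
\begin{equation}\label{KT}
\Big\|e^{it\Delta}f+i\int_0^te^{i(t-s)\Delta}F(s)ds\Big\|_{L^2_tL^6_x}\leq C_0\big(\|f\|_{L^2}+\|F\|_{L^2_tL^{6/5}_x}\big).
\end{equation}

\begin{remark}[Origin of the ideas]
Our weight is a rescaled form of the weight $\sqrt{t^2+|x|^2}$ that Nakanishi \cite{N1,N2} introduced for defocusing equations. It truncates the pseudoconformal law \cite{GV}. In linear scattering, the analogous bound on $\int\|Z_tu\|^2\frac{dt}t$ is Graf's propagation estimate \cite{G}, and the use of outgoing states goes back to Enss \cite{E}. The phase invariance of \eqref{GN} has been exploited in \cite{B,DR,DM2}, and the diamagnetic inequality enters a focusing interaction Morawetz estimate in \cite{SZ}. The bound on the mass outside a cone is standard; see for instance \cite{J}. What we add is that Nakanishi's weight is coercive below the ground state, and that one outgoing time is enough for scattering. We have not found this argument in the literature, even for $V=0$.
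\end{remark}

\subsection{Organization of the paper}
Section 2 contains the virial inequality and the linear and local theories, including Step 3. Global existence is recalled in \S3. Steps 1 and 2 are carried out in \S4, and Theorem \ref{main} follows in \S5. An approximation argument is deferred to Appendix A.

\subsection{Notations}
We write $\la x\ra=(1+|x|^2)^{1/2}$ and $L^q_JL^r=L^q(J;L^r(\R^3))$ for a time interval $J$. Subscripts on a weight $a$ denote derivatives, and repeated indices are summed. Implicit constants may depend on $V$.

\section{Preliminaries}

\subsection{Virial inequality}
We work with the inhomogeneous equation
\begin{equation}\label{LS}
i\partial_tv-\cH v+F=0.
\end{equation}
For a real weight $a(t,x)$, put $Av=2\nabla a\cdot\nabla v+(\Delta a+ia_t)v$ and
\begin{align*}
I_a[v]&=\Im\int\bar vAv\,dx=\int2\nabla a\cdot\Im(\bar v\nabla v)+a_t|v|^2\,dx,\\
\mathcal B_a[v]&=\int4a_{jk}\Re(\partial_jv\overline{\partial_kv})+4\nabla a_t\cdot\Im(\bar v\nabla v)+a_{tt}|v|^2\,dx.
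\end{align*}

\begin{lemma}[Virial inequality]\label{virial}
Let $J$ be a compact interval. Let $a$ be smooth on $J\times\R^3$, with bounded derivatives of all positive orders, and let $\nabla a=hx$ with $h\geq0$ smooth. If $v\in C(J;H^1)$ solves \eqref{LS} with $F\in L^1_JH^1$, then
\begin{equation}\label{vir}
\frac d{dt}I_a[v]\geq\mathcal B_a[v]-\int\Delta^2a\,|v|^2dx-2\Re\int\bar FAv\,dx
\end{equation}
in the integrated sense. When $F=|v|^2v$, the last term equals $-\int\Delta a\,|v|^4dx$.
\end{lemma}

\begin{proof}
We assume here that $V$ is bounded and $v\in C_tH^2\cap C^1_tL^2$. Appendix A removes these assumptions. Since $A$ is skew-symmetric,
$$\frac d{dt}I_a[v]=\int2\nabla a_t\cdot\Im(\bar v\nabla v)+a_{tt}|v|^2dx+2\Re\int\overline{(-\Delta v+Vv-F)}\,Av\,dx.$$
Integration by parts gives
$$-2\Re\int\overline{\Delta v}\,Av\,dx=\int4a_{jk}\Re(\partial_jv\overline{\partial_kv})-\Delta^2a\,|v|^2+2\nabla a_t\cdot\Im(\bar v\nabla v)\,dx.$$
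The potential contributes $2\int V\operatorname{div}(xh|v|^2)dx$. This is nonnegative by \eqref{V} for $v\in C_c^\infty$, and hence for $v\in H^1$ by density. For the last assertion, note that
$$2\Re(|v|^2\bar vAv)=\nabla a\cdot\nabla|v|^4+2\Delta a\,|v|^4,$$
and integrate by parts.
\end{proof}

\subsection{Strichartz estimates}
Estimates like the next one are known in much greater generality; see \cite{M}. We include a short proof, which follows the usual route from local decay to Strichartz estimates \cite{RS}.

\begin{lemma}[Strichartz estimate]\label{Str}
For $f\in L^2$, we have $\|e^{-it\cH}f\|_{L^2_\R L^6}\lesssim\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
By density, we may take $f\in H^1$. Let $v=e^{-it\cH}f$. The weight $a=\la x\ra$ satisfies $D^2a\geq\la x\ra^{-3}$ and $\Delta^2a=-15\la x\ra^{-7}$, and $|I_a[v]|\lesssim\|f\|_{H^1}^2$. Lemma \ref{virial} therefore gives
$$\|\chi v\|_{L^2_\R H^1}\lesssim_\chi\|f\|_{H^1}\quad\text{for every }\chi\in C_c^\infty.$$
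If $\tilde\chi\in C_c^\infty$ equals $1$ near the support of $\chi$, then $\chi e^{-it\cH}(1+\cH)f=\chi(1+\cH)(\tilde\chi v)$. So the map $f\mapsto\chi e^{-it\cH}f$ is also bounded from $H^{-1}$ to $L^2_\R H^{-1}$. By interpolation,
$$\|\chi v\|_{L^2_\R L^2}\lesssim_\chi\|f\|_{L^2}.$$
Write $V=V_1+V_2$, with $V_1$ bounded and compactly supported and $C_0\|V_2\|_{L^{3/2}}\leq\frac12$. Take $\chi=1$ on the support of $V_1$. On $J=[-T,T]$, the estimate \eqref{KT} with $F=-Vv$ yields
$$\|v\|_{L^2_JL^6}\leq C_0\|f\|_{L^2}+C_0\|V_1\|_{L^3}\|\chi v\|_{L^2_\R L^2}+\tfrac12\|v\|_{L^2_JL^6}.$$
The last term is finite since $v\in C_tH^1$. Absorb it and let $T\to\infty$.
\end{proof}

Define $\|v\|_{X(J)}=\|v\|_{L^\infty_JH^1}+\|\cH^{1/2}v\|_{L^2_JL^6}$. By Lemma \ref{Str} and Minkowski's inequality, solutions of \eqref{LS} obey, for $t_0\in J$,
\begin{align}
\|v\|_{L^2_JL^6}&\lesssim\|v(t_0)\|_{L^2}+\|F\|_{L^1_JL^2},\label{S0}\\
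\|v\|_{X(J)}&\lesssim\|v(t_0)\|_{H^1}+\|F\|_{L^1_JH^1}.\label{S1}
\end{align}

\begin{lemma}[Nonlinear estimate]\label{NL}
For $u\in X(J)$,
\begin{equation}\label{cubic}
\||u|^2u\|_{L^1_JH^1}\lesssim\|u\|_{L^2_JL^\infty}^2\|u\|_{L^\infty_JH^1}\lesssim\|u\|_{L^2_JL^6}\|u\|_{L^\infty_JH^1}\|u\|_{X(J)}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is the product rule. For the second, $V\geq0$ and the Trotter formula give $|e^{-s\cH}g|\leq e^{s\Delta}|g|$. By subordination, $|e^{-s\cH^{1/2}}g|\leq e^{-s|\nabla|}|g|$, and therefore $\|e^{-s\cH^{1/2}}g\|_{L^\infty}\lesssim s^{-1/2}\|g\|_{L^6}$. For any $y>0$, the identity
$$f=e^{-y\cH^{1/2}}f+\int_0^ye^{-s\cH^{1/2}}\cH^{1/2}f\,ds$$
now gives $\|f\|_{L^\infty}\lesssim y^{-1/2}\|f\|_{L^6}+y^{1/2}\|\cH^{1/2}f\|_{L^6}$. Optimizing in $y$, we get $\|f\|_{L^\infty}^2\lesssim\|f\|_{L^6}\|\cH^{1/2}f\|_{L^6}$. The Cauchy-Schwarz inequality in time finishes the proof.
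\end{proof}

\subsection{Local theory}
The first lemma follows the standard arguments of Kato \cite{K} and Ozawa \cite{O}.

\begin{lemma}[Local well-posedness]\label{LWP}
For $u_0\in H^1$, $(\textup{NLS}_V)$ has a unique solution on $J=[-T,T]$, where $T>0$ depends only on $V$ and an upper bound for $\|u_0\|_{H^1}$. The solution lies in $X(J)$ and conserves mass and energy.
\end{lemma}

\begin{proof}
By \eqref{cubic} and the H\"older and Sobolev inequalities,
\begin{align*}
\||u|^2u\|_{L^1_JH^1}&\lesssim T^{1/2}\|u\|_{X(J)}^3,\\
\||u|^2u-|v|^2v\|_{L^1_JL^2}&\lesssim T^{1/2}\big(\|u\|_{L^\infty_JH^1}+\|v\|_{L^\infty_JH^1}\big)^2\|u-v\|_{L^2_JL^6}.
\end{align*}
Give the ball $\{\|u\|_{X(J)}\leq C\|u_0\|_{H^1}\}$ the metric of $L^2_JL^6$. It is complete by weak compactness. By \eqref{S0} and \eqref{S1}, the Duhamel map is a contraction on it for $C$ large and $T$ small. The fixed point is continuous in $H^1$ because $F=|u|^2u\in L^1_JH^1$. The difference estimate also gives uniqueness in $C_tH^1$.

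Let $(\cdot,\cdot)$ be the real pairing of $H^{-1}$ with $H^1$. Mass is conserved because $(\partial_tu,u)=0$. The Duhamel formula gives $\frac d{dt}\frac12\|\cH^{1/2}u\|_{L^2}^2=(\cH u,iF)$. Mollifying $u$ in $x$ and using $u\in L^2_JL^\infty$, we also obtain $\frac d{dt}\frac14\|u\|_{L^4}^4=(\partial_tu,F)=(\cH u,iF)$. Hence energy is conserved.
\end{proof}

\begin{lemma}[Small linear evolution implies scattering]\label{small}
For $R>0$, there is $\epsilon>0$ with the following property. Suppose that $u$ is a global solution with $\|u\|_{L^\infty_\R H^1}\leq R$, and that for some $\tau$,
$$\|e^{-i(t-\tau)\cH}u(\tau)\|_{L^3_{[\tau,\infty)}L^6}\leq\epsilon.$$
Then $u\in L^2_{[\tau,\infty)}L^6$, and $e^{it\cH}u(t)$ converges in $H^1$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
We use the H\"older inequality
\begin{equation}\label{Holder}
\|v\|_{L^3_JL^6}\leq\|v\|_{L^2_JL^6}^{2/3}\|v\|_{L^\infty_JL^6}^{1/3}.
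\end{equation}
Let $J=[\tau,T]$, $Y(T)=\|u\|_{L^3_JL^6}$ and $v=u-e^{-i(t-\tau)\cH}u(\tau)$. Then $\|v\|_{L^\infty_JL^6}\lesssim R$. By \eqref{S0}, $\|v\|_{L^2_JL^6}\lesssim\||u|^2u\|_{L^1_JL^2}=Y(T)^3$. Thus
$$Y(T)\leq\epsilon+CR^{1/3}Y(T)^2.$$
Since $Y$ is continuous and $Y(\tau)=0$, we have $Y(T)\leq2\epsilon$ for all $T$, provided $\epsilon$ is small. In particular, $u\in L^2_{[\tau,\infty)}L^6$.

Next let $J=[\tau',T]$ with $\tau'\geq\tau$. By \eqref{S1} and \eqref{cubic},
$$\|u\|_{X(J)}\lesssim R+R\|u\|_{L^2_{[\tau',\infty)}L^6}\|u\|_{X(J)}.$$
The norm $\|u\|_{X(J)}$ is finite by Lemma \ref{LWP}, so the last term can be absorbed when $\tau'$ is large. Letting $T\to\infty$ and using \eqref{cubic} again, we get $|u|^2u\in L^1_{[\tau',\infty)}H^1$. Hence $e^{it\cH}u(t)=u_0+i\int_0^te^{is\cH}(|u|^2u)(s)ds$ converges in $H^1$.
\end{proof}

\section{Criteria for Global Well-posedness}

We recall the trapping argument of \cite{HR,H}.

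\begin{lemma}[Uniform bound]\label{trap}
If \eqref{below} holds, then $u$ is global and bounded in $H^1$, and there is $\theta<1$ such that
$$\|u(t)\|_{L^2}\|\nabla u(t)\|_{L^2}\leq\theta\alpha\quad\text{for all }t\in\R.$$
\end{lemma}

\begin{proof}
Let $g(t)=\|u(t)\|_{L^2}\|\cH^{1/2}u(t)\|_{L^2}$. The conservation laws, \eqref{GN} and $V\geq0$ give
$$\frac{g(t)^2}2-\frac{g(t)^3}{3\alpha}\leq M[u_0]E[u_0]<\frac{\alpha^2}6.$$
The left side equals $\frac{\alpha^2}6$ when $g=\alpha$, so $g$ avoids some interval $(\theta\alpha,\alpha]$. Since $g$ is continuous and $g(0)<\alpha$, we have $g\leq\theta\alpha$ throughout. With mass conservation, this bounds $u$ in $H^1$, and Lemma \ref{LWP} extends $u$ to all times.
\end{proof}

\section{Construction of an Outgoing State}

For any real vector field $b$, we have $\Re\big(\bar f(2\nabla f-ibf)\big)=2|f|\nabla|f|$. This gives the diamagnetic inequality
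\begin{equation}\label{dia}
2|\nabla|f||\leq|2\nabla f-ibf|.
\end{equation}

\subsection{The weight}
For $K\geq1$ and $t\geq1$, define
$$\ell=\Big\la\frac x{Kt}\Big\ra,\qquad a=K^2t(\ell-1),\qquad w=\ell^{-3/2},$$
and write $I_K$ for $I_a$. Direct differentiation gives
\begin{equation}\label{weight}
\nabla a=\frac x{t\ell},\quad a_t=-\frac{|x|^2}{t^2\ell(\ell+1)},\quad\frac{w^2}t\leq D^2a\leq\frac1t,\quad\Delta^2a=-\frac{15}{K^2t^3\ell^7}.
\end{equation}
In particular, $|\nabla a|\leq K$ and $|a_t|\leq K^2$, so $|I_K[v]|\lesssim K^2\|v\|_{H^1}^2$.

\begin{lemma}[Outgoing virial inequality]\label{key}
Let $v$ be a global solution of $i\partial_tv-\cH v+\mu|v|^2v=0$, where $\mu\in\{0,1\}$. Then, in the integrated sense on $t\geq1$,
\begin{equation}\label{keyineq}
\frac d{dt}I_K[v]\geq\frac1t\Big(\|wZ_tv\|_{L^2}^2-3\mu\|v\|_{L^4}^4\Big).
\end{equation}
\end{lemma}

\begin{proof}
The weight $a$ is homogeneous of degree one in $(t,x)$. By Euler's relation, $a_{tj}=-a_{jk}x_k/t$ and $a_{tt}=a_{jk}x_jx_k/t^2$. Consequently,
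$$\mathcal B_a[v]=\int a_{jk}\Re\big((Z_tv)_j\overline{(Z_tv)_k}\big)dx\geq\frac1t\|wZ_tv\|_{L^2}^2.$$
Now apply Lemma \ref{virial}, using $\Delta^2a\leq0$ and $\Delta a\leq3/t$. When $\mu=1$, its hypothesis on $F$ holds by Lemmas \ref{NL} and \ref{LWP}.
\end{proof}

\subsection{An outgoing time}

\begin{proposition}[Outgoing state]\label{out}
Assume \eqref{below}. For every $K\geq1$, there are $\tau\geq1$ and $f\in H^1$ with $xf\in L^2$ such that
$$\|f\|_{H^1}\lesssim1,\qquad\|u(\tau)-f\|_{L^2}\lesssim K^{-1},\qquad\|Z_\tau f\|_{L^2}^2\lesssim K^{-1}.$$
The implicit constants depend on $u_0$ and $V$, but not on $K$.
\end{proposition}

\begin{proof}
Fix $K$, and set $f(t)=w(t)u(t)$. We have
\begin{equation}\label{w}
0<w\leq1,\qquad|\nabla w|\lesssim\frac1{Kt},\qquad|x|w\leq Kt.
\end{equation}
By Lemma \ref{trap}, $\|f(t)\|_{H^1}\lesssim1$ and $xf(t)\in L^2$. Below, $o(1)$ refers to $t\to\infty$ with $K$ fixed.

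\textbf{(Mass outside the cone)} Fix $t$ and put $\eta=1-w(t)$. Pairing the equation with $\eta^2u(s)$ gives
$$\frac d{ds}\|\eta u(s)\|_{L^2}^2=4\int\eta\nabla\eta\cdot\Im(\bar u\nabla u)dx\lesssim\frac1{Kt}\|\eta u(s)\|_{L^2}.$$
Integrate over $0\leq s\leq t$. Since $\|\eta u_0\|_{L^2}=o(1)$ by dominated convergence,
\begin{equation}\label{tail}
\|u(t)-f(t)\|_{L^2}\leq\|\eta u_0\|_{L^2}+CK^{-1}\lesssim K^{-1}\quad\text{for all large }t.
\end{equation}
As $1-w^4\leq4(1-w)$, it follows that, for such $t$,
\begin{equation}\label{L4}
\|u\|_{L^4}^4-\|f\|_{L^4}^4\leq4\|u-f\|_{L^2}\|u\|_{L^6}^3\lesssim K^{-1}.
\end{equation}

\textbf{(Coercivity)} Let $\delta=\frac{1-\theta}2$. By \eqref{w} and Lemma \ref{trap},
$$\|f\|_{L^2}\|\nabla f\|_{L^2}\leq\theta\alpha+o(1)\leq(1-\delta)\alpha$$
for large $t$. Apply \eqref{GN} to $|f|$. We bound one factor $\|\nabla|f|\|_{L^2}$ by $\|\nabla f\|_{L^2}$, and the other two by \eqref{dia}:
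\begin{equation}\label{coer}
3\|f\|_{L^4}^4\leq\frac{\|f\|_{L^2}\|\nabla f\|_{L^2}}\alpha\cdot4\|\nabla|f|\|_{L^2}^2\leq(1-\delta)\|Z_tf\|_{L^2}^2.
\end{equation}
Moreover, $Z_tf=wZ_tu+2u\nabla w$, and \eqref{w} gives $\|wZ_tu\|_{L^2}\lesssim K$ and $\|u\nabla w\|_{L^2}=o(1)$. Therefore
\begin{equation}\label{comm}
\|wZ_tu\|_{L^2}^2=\|Z_tf\|_{L^2}^2+o(1).
\end{equation}

\textbf{(Choice of $\tau$)} Insert \eqref{L4}, \eqref{coer} and \eqref{comm} into \eqref{keyineq}. We obtain a time $T_K$, and a constant $C_1$ independent of $K$, such that \eqref{tail} holds and
$$\frac d{dt}I_K[u]\geq\frac1t\Big(\delta\|Z_tf(t)\|_{L^2}^2-\frac{C_1}K\Big)\quad\text{for }t\geq T_K.$$
If $\delta\|Z_tf(t)\|_{L^2}^2\geq(C_1+1)/K$ for all $t\geq T_K$, then $I_K[u(t)]$ grows at least like $K^{-1}\log t$. But $I_K[u(t)]$ is bounded. Hence $\delta\|Z_\tau f(\tau)\|_{L^2}^2<(C_1+1)/K$ for some $\tau\geq T_K$, and we take $f=f(\tau)$.
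\end{proof}

\subsection{Linear evolution of an outgoing state}

\begin{lemma}[No refocusing]\label{lin}
If $\tau\geq1$, $f\in H^1$ and $xf\in L^2$, then
$$\sup_{t\geq\tau}\|e^{-i(t-\tau)\cH}f\|_{L^6}\lesssim\|Z_\tau f\|_{L^2}.$$
\end{lemma}

\begin{proof}
Let $v=e^{-i(t-\tau)\cH}f$. By Lemma \ref{key} with $\mu=0$, the function
$$P_K(t)=2\|\cH^{1/2}f\|_{L^2}^2-I_K[v(t)]=2\|\cH^{1/2}v(t)\|_{L^2}^2-I_K[v(t)]$$
is nonincreasing for every $K\geq1$. By \eqref{weight}, $-a_t\geq\frac12|\nabla a|^2$. Using also $V\geq0$ and \eqref{dia}, we find for $t\geq\tau$ that
$$P_K(\tau)\geq P_K(t)\geq\tfrac12\|2\nabla v-iv\nabla a\|_{L^2}^2\geq2\|\nabla|v|\|_{L^2}^2\gtrsim\|v(t)\|_{L^6}^2.$$
Since $xf\in L^2$, \eqref{weight} and dominated convergence give
$$\lim_{K\to\infty}P_K(\tau)=\tfrac12\|Z_\tau f\|_{L^2}^2+2\int V|f|^2dx.$$
Finally, $\int V|f|^2dx\leq\|V\|_{L^{3/2}}\|f\|_{L^6}^2\lesssim\|Z_\tau f\|_{L^2}^2$ by the Sobolev inequality and \eqref{dia}.
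\end{proof}

\section{Proof of Scattering}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{trap}, $u$ is global and bounded in $H^1$. Given $K\geq1$, take $\tau$ and $f$ from Proposition \ref{out}. On $J=[\tau,\infty)$, split
$$e^{-i(t-\tau)\cH}u(\tau)=v_1+v_2,\qquad v_1=e^{-i(t-\tau)\cH}f.$$
Both $v_1$ and $v_2$ are bounded in $L^2_JL^6\cap L^\infty_JL^6$, uniformly in $K$. Lemmas \ref{lin} and \ref{Str} give
$$\|v_1\|_{L^\infty_JL^6}\lesssim K^{-1/2},\qquad\|v_2\|_{L^2_JL^6}\lesssim K^{-1}.$$
By \eqref{Holder},
$$\|e^{-i(t-\tau)\cH}u(\tau)\|_{L^3_JL^6}\lesssim K^{-1/6}+K^{-2/3}.$$
For $K$ large, Lemma \ref{small} applies and proves the theorem for positive times. Negative times follow by applying this to the solution $\overline{u(-t)}$, whose data also satisfy \eqref{below}.
\end{proof}

\appendix

\section{The Virial Inequality for Rough Potentials}

We complete the proof of Lemma \ref{virial}. The integrated form of \eqref{vir} does not involve $V$. It passes to the limit whenever $F_n\to F$ in $L^1_JH^1$ and $v_n(t)\to v(t)$ in $H^1$ for each $t$, with $v_n$ bounded in $L^\infty_JH^1$.

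If $V$ is bounded, the domain of $\cH$ is $H^2$. Approximate the data $v(t_0)$, for some $t_0\in J$, by elements of $H^2$, and approximate $F$ by elements of $C(J;H^2)$. The resulting solutions lie in $C_tH^2\cap C^1_tL^2$ and converge to $v$ in $C(J;H^1)$. This settles the case of bounded $V$.

In general, let $V_n=\min(V,n)$ and $\cH_n=-\Delta+V_n$. The condition $x\cdot\nabla V\leq0$ is equivalent to $V(\lambda x)\leq V(x)$ a.e.\ for each $\lambda\geq1$, so $V_n$ satisfies \eqref{V}. Since $V_n\to V$ in $L^{3/2}$, we have $\cH_n\to\cH$ in norm as maps from $H^1$ to $H^{-1}$. The resolvents therefore converge, and $e^{-it\cH_n}f\to e^{-it\cH}f$ in $L^2$. For $f\in H^1$, these functions are bounded in $H^1$ uniformly in $n$ and $t$, and
$$\|\cH^{1/2}e^{-it\cH_n}f\|_{L^2}^2=\|\cH_n^{1/2}f\|_{L^2}^2+o(1)\to\|\cH^{1/2}e^{-it\cH}f\|_{L^2}^2.$$
So the convergence holds in $H^1$. Let $v_n$ solve \eqref{LS} with $\cH_n$ in place of $\cH$, and with the same data and the same $F$. By the Duhamel formula and dominated convergence, $v_n(t)\to v(t)$ boundedly in $H^1$. Hence \eqref{vir} holds for $v$.\qed

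\end{document}
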